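\documentclass[11pt]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{emp}[dfn]{Example}

\newenvironment{prf}{\noindent {\it Proof} \ }{\hfill $\Box$\medskip}
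\newenvironment{prfn}[1]{\noindent {\it Proof of #1.} \ }{\hfill $\Box$\medskip}

\begin{document}

\title{Hodge Integrals, Root Systems and the Gap Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gap condition is a vanishing property known for a one-parameter family of special cubic Hodge integrals. We attach a Hodge class to every node of every ADE Dynkin diagram, prove that it satisfies a gap condition in all genera, and evaluate the coefficient of the gap as a sum over the roots. Type $A$ gives back the known case, while types $D$ and $E$ give products of five, seven and nine Chern polynomials of the Hodge bundle. We also prove a converse: the known family consists of all the Hodge classes that have a gap in the second time variable.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
By the Witten--Kontsevich theorem \cite{Witten,Kontsevich}, the integrals of $\psi$-classes over the moduli spaces $\M_{g,n}$ of stable curves are governed by the KdV hierarchy. Inserting characteristic classes of the Hodge bundle $\mathbb E$ deforms this hierarchy in infinitely many directions \cite{DLYZ1}, and one would like to know which of the deformed theories can be solved explicitly.

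By a \emph{Hodge class} we mean a class of the form
\beq\label{Omega}
\Omega=\exp\Bigl(\sum_{k\ge1}\sigma_{2k-1}\,\ch_{2k-1}(\mathbb E)\Bigr),\qquad \sigma_1,\sigma_3,\dots\in\CC,
\eeq
considered on all $\M_{g,n}$ simultaneously. These are the normalized cohomological field theories of rank one with a unit \cite{Teleman}. By Mumford's relations \cite{Mum}, the Chern polynomial $\C(z)=\sum_j\lambda_jz^j$ of $\mathbb E$ is the Hodge class with $\sigma_{2k-1}=(2k-2)!\,z^{2k-1}$, and $\C(z)^{-1}=\C(-z)$. The genus $g$ potential of $\Omega$ is
\[
\HH_g(t)=\sum_{n\ge0}\ \sum_{i_1,\dots,i_n\ge0}\frac{t_{i_1}\cdots t_{i_n}}{n!}\int_{\M_{g,n}}\Omega\,\psi_1^{i_1}\cdots\psi_n^{i_n}.
\]
Let $\widetilde\HH_g(x,s)\in\CC[[x-1,s_1,s_2,\dots]]$ be the result of the substitution
\beq\label{times}
t_i(x,s)=\sum_{\mu\ge1}\mu^is_\mu-1+x\delta_{i,0}+\delta_{i,1}.
\eeq
For $g\ge2$ the string and dilaton equations imply (see \eqref{jets} below) that
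\beq\label{expansion}
\widetilde\HH_g(x,s)=\frac{R_g}{x^{2g-2}}+\sum_{n\ge1}\sum_{\mu_1,\dots,\mu_n}
\frac{C_g(\mu_1,\dots,\mu_n)}{n!}\,x^{|\mu|-n-2g+2}\,s_{\mu_1}\cdots s_{\mu_n},
\eeq
where $|\mu|=\mu_1+\dots+\mu_n$. The coefficients are finite sums of Hodge integrals:
\begin{align}
C_g(\mu_1,\dots,\mu_n)&=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{\M_{g,n+k}}\Omega\,\prod_{i=1}^n\frac1{1-\mu_i\psi_i}\prod_{j=n+1}^{n+k}\frac{\psi_j^2}{1-\psi_j},\label{defC}\\
R_g&=\int_{\M_g}\Omega\,\exp\Bigl(-\sum_{j\ge1}\frac{\kappa_j}{j}\Bigr).\label{defR}
\end{align}

\begin{dfn}
Let $E$ be a set of positive integers. We say that $\Omega$ has a gap along $E$ if
\[
\widetilde\HH_g(x,s)\big|_{s_\mu=0\ {\rm for}\ \mu\notin E}-\frac{R_g}{x^{2g-2}}\in\CC[x][[s]],\qquad g\ge2.
\]
Equivalently, $C_g(\mu_1,\dots,\mu_n)=0$ whenever $n\ge1$, $\mu_i\in E$ and $2g-2+n>|\mu|$.
\end{dfn}

Liu, Yang, Zhang and Zhou \cite{LYZZ} proved that the cubic Hodge integrals subject to the local Calabi--Yau condition are governed by the fractional Volterra hierarchy. They deduced that the classes
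\beq\label{familyA}
\Omega^A_q=\C(-1)\,\C(-q)\,\C\Bigl(\frac q{q+1}\Bigr)
\eeq
with $1/q\in\ZZ_{>0}$ have a gap along $\ZZ_{>0}$, and that for these classes
\beq\label{RA}
R_g=-(2g-3)!\,[z^{2g-2}]\,\frac1{4\sinh\bigl(z\sqrt{q+1}/2\bigr)\sinh\bigl(z/(2\sqrt{q+1})\bigr)}.
\eeq
Here $[z^k]$ denotes the coefficient of $z^k$, and the times $T_\mu$ of \cite{LYZZ} are constant multiples of our $s_\mu$. For $q=1$ these results come from the Hodge--GUE correspondence \cite{DLYZ2}.

In this paper we show that they are the type $A$ case of a statement about root systems. Let $\Gamma$ be a connected Dynkin diagram of type $A$, $D$ or $E$, with Coxeter number $h$ and root system $\Delta$, normalized by $(\beta,\beta)=2$. Fix a simple root $\alpha$. Denote by $\omega$ the corresponding fundamental weight, and by $\Gamma_\alpha$ the diagram obtained by deleting the node $\alpha$. Write $\chi_\Gamma$ for the characteristic polynomial of a Coxeter element of $\Gamma$. There are unique integers $m_d$ such that
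\beq\label{ratio}
\frac{\chi_\Gamma(t)}{(t-1)\,\chi_{\Gamma_\alpha}(t)}=\prod_{d\ge1}(t^d-1)^{m_d}.
\eeq
We define
\beq\label{defOmega}
\Omega_{\Gamma,\alpha}=\prod_{d\ge1}\C\Bigl(-\frac hd\Bigr)^{m_d},\qquad
E_{\Gamma,\alpha}=\bigl\{\mu\ge1\ \big|\ e^{2\pi i\mu/h}\text{ is a zero of \eqref{ratio}}\bigr\}.
\eeq

\begin{thm}\label{main1}
The Hodge class $\Omega_{\Gamma,\alpha}$ has a gap along $E_{\Gamma,\alpha}$.
\end{thm}

For a subdiagram $\Gamma'\subset\Gamma$ put $\rho(\Gamma')=\sum_i\rho_i/h_i$, where $\rho_i$ and $h_i$ are the Weyl vectors and the Coxeter numbers of the connected components of $\Gamma'$.

\begin{thm}\label{main2}
For $\Omega=\Omega_{\Gamma,\alpha}$ and $g\ge2$, the Hodge integral \eqref{defR} is given by
\beq\label{rootsum}
R_g=(2g-3)!\,\bigl(-h\,(\omega,\omega)\bigr)^{g-1}\sum_{\substack{\beta\in\Delta\\(\beta,\omega)>0}}\frac1{(\beta,\omega)^{2g-2}}\,[z^{2g-2}]\,
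\frac{\cosh\bigl((\beta,\rho(\Gamma_\alpha))\,z\bigr)}{4\sinh^2(z/2)}.
\eeq
\end{thm}

For instance, the trivalent node of $E_8$ gives the class
\beq\label{cheb}
\C(-1)\,\C(-30)\,\C(2)\,\C(3)\,\C(5),
\eeq
which therefore has a gap along the integers coprime to $30$. The classical series yield continuous families.

\begin{cor}\label{families}
{\rm(i)} For every complex $q\ne-1$ the class $\Omega^A_q$ has a gap along $\ZZ_{>0}$.

{\rm(ii)} For every complex $q\ne1$ the quintuple Hodge class
\[
\Omega^D_q=\C(-1)\,\C(2)\,\C(q)\,\C(-2q)\,\C\Bigl(\frac{2q}{q-1}\Bigr)
\]
has a gap along the odd integers, and
\beq\label{RD}
R_g=(2g-3)!\,\Bigl(\frac q{8(1-q)}\Bigr)^{g-1}[z^{2g-2}]\Bigl(\frac{\coth((q-1)z)}{4\sinh 2z}+\frac1{8\sinh^2z}\Bigr).
\eeq
\end{cor}

Our last theorem is a converse to the gap theorem of \cite{LYZZ}. It says that the local Calabi--Yau condition is forced by the gap, already when a single time variable is switched on.

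\begin{thm}\label{main3}
For an arbitrary Hodge class $\Omega$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\Omega$ has a gap along $\ZZ_{>0}$;
\item $\Omega$ has a gap along $\{2\}$;
\item $\Omega=\Omega^A_q$ for some complex $q\ne-1$.
\end{enumerate}
\end{thm}

We do not classify the gaps along sets $E$ with $2\notin E$. In particular, we do not know whether $\Omega^A_q$ and $\Omega_q^D$ are the only classes with a gap along the odd integers.

Let us comment on related work. The conifold gap of topological string theory was recently proved for local $\mathbb P^2$ \cite{Bri}, for toric mirror curves \cite{CCFZ} and for the quintic \cite{CGYZ}. Those results concern a single vanishing cycle, and the coefficient of the gap is universal, in contrast to \eqref{rootsum}. A different characterization of the special cubic Hodge classes, by the constancy of the Poisson bracket, is given in \cite{BCMS}.

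Our proofs identify the Hodge partition function of $\Omega_{\Gamma,\alpha}$ with a highest weight vector of the $\W$-algebra of $\Gamma$. In type $A_1$ this is essentially the Hodge--BGW correspondence of Yang and Zhang \cite{YZhang}. In type $A$ such vectors are studied in \cite{YZhou,BBKN}. The derivation of $\W$-constraints from local Virasoro constraints is due to Bakalov and Milanov \cite{BM}, the use of Weyl group covers in topological recursion to Milanov \cite{Mil}, and the recursive solution of the constraints follows \cite{LYZ,BBCCN}. The hypergeometric equation of Section~\ref{sec4} is of the kind classified by Beukers and Heckman \cite{BH}. Formulas of the type of Proposition~\ref{generic} are known in type $A$ \cite{IKT,Hock}.

\paragraph{Organization of the paper.} Section~\ref{sec2} introduces a class of Weyl group covers of $\mathbb P^1$ and their correlation functions. Section~\ref{sec3} derives and solves the $\W$-constraints. Theorems~\ref{main1} and~\ref{main2} are proved in Sections~\ref{sec4} and~\ref{sec5}. Section~\ref{sec6} contains the proofs of Corollary~\ref{families} and Theorem~\ref{main3}, and the example of $E_8$.

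\section{Correlation functions of Coxeter curves}\label{sec2}
Let $\hh$ be the complex span of $\Delta$, $\ell=\dim\hh$, $W$ the Weyl group, and $\eta\in\hh\otimes\hh$ the tensor dual to the form $(\,,)$. Fix basic invariants $I_1,\dots,I_\ell$ of degrees $2\le d_1\le\dots\le d_{\ell-1}<d_\ell=h$. We use the following classical facts \cite{Kos}. The gradients $\nabla I_j$ form a basis of $\hh$ at every regular vector. A Coxeter element has no nonzero fixed vector, and its eigenspace for $e^{2\pi i/h}$ is spanned by a regular vector $\ee$. One has $I_j(\ee)=0$ for $j<\ell$, and $I_\ell(\ee)\ne0$.

\begin{dfn}
A Coxeter curve of rank $k$ is a branched Galois cover $\zeta\colon\Sigma\to\mathbb P^1$ with group $W$, where $\Sigma$ is smooth, compact and possibly disconnected, together with a $W$-equivariant meromorphic function $y\colon\Sigma\to\hh$, such that:
\begin{enumerate}[\rm(i)]
\item there are exactly $k$ branch points $\zeta_1,\dots,\zeta_k$ in $\CC^*$, and the stabilizer of a point $p_i$ over $\zeta_i$ is generated by the reflection in a root $\beta_i$;
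\item the stabilizer of a point $p_\infty$ over $\infty$ is generated by a Coxeter element of $\Gamma$, and the stabilizer of a point $p_0$ over $0$ by a Coxeter element of a subdiagram $\Gamma'$ with $\ell-k$ nodes;
\item $y$ has simple poles over $\infty$ and no other poles, and $(y,\beta_i)$ has a simple zero at $p_i$.
\end{enumerate}
We define $a\in\hh$ by $y(p_0)=ha$.
\end{dfn}

We write $\zeta=e^{h\xi}$ and $f'=\p_\xi f$. Near $p_i$ we use the coordinate $z$ with $\xi=\xi(p_i)+z^2/2$. Near $p_\infty$ we fix a branch of $e^{-\xi}$ as a coordinate, and we let $c$ be the Coxeter element acting by $\xi\mapsto\xi+2\pi i/h$. An equivariant function then has an expansion $\sum_\mu f_\mu e^{-\mu\xi}$ with
\[
f_\mu\in\hh_\mu:=\ker\bigl(c-e^{-2\pi i\mu/h}\bigr).
\]
In particular $y=\ee\,e^{\xi}+O(e^{-\xi})$, where $\ee$ spans $\hh_{-1}$.

\begin{lem}\label{vanishing}
Conditions {\rm(i)} and {\rm(ii)} imply that $(H^*(\Sigma,\CC)\otimes\hh)^W=0$.
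\end{lem}
\begin{prf}
The part of degree $0$ vanishes because $c$ has no fixed vector, and the part of degree $2$ vanishes by duality. The Euler characteristic equals $2\ell$ minus the sum of the codimensions of the fixed spaces of the local monodromies, that is, $2\ell-k-\ell-(\ell-k)=0$.
\end{prf}

Thus an equivariant $\hh$-valued function or differential without poles is zero. An equivariant differential without residues has a unique equivariant primitive. By Serre duality, every equivariant system of principal parts belongs to a unique equivariant function.

Let $B$ be a symmetric bidifferential on $\Sigma$ whose only pole is a double pole of biresidue $1$ on the diagonal. After averaging we may assume that it is invariant under the diagonal action of $W$. Define
\beq\label{defP}
P(p,\tilde p)\,d\xi\,d\tilde\xi=\sum_{w\in W}B(p,w\tilde p)\,(1\otimes w^{-1})\eta .
\eeq
The function $P$ is symmetric and equivariant in each variable, and it has the singularity $\eta/(\xi-\tilde\xi)^2$ on the diagonal. By Lemma~\ref{vanishing} it does not depend on $B$. Near $(p_i,p_j)$ we have
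\beq\label{localP}
\tfrac14(P,\beta_i\otimes\beta_j)\,d\xi\,d\tilde\xi=\frac{\delta_{ij}}2\Bigl(\frac1{(z-\tilde z)^2}+\frac1{(z+\tilde z)^2}\Bigr)dz\,d\tilde z+b_{ij}\,d\xi\,d\tilde\xi,
\eeq
where the last term is holomorphic.

Let $\V$ be the space of equivariant meromorphic functions $f\colon\Sigma\to\hh$ such that $f\,d\xi$ has poles only over $\zeta_1,\dots,\zeta_k$, and $(f,b)$ is holomorphic at $p_i$ for all $b\perp\beta_i$. Such a function vanishes over $0$ and $\infty$. The component $(f,\beta_i)$ is odd in $z$, so $f\,d\xi$ has no residues. By Lemma~\ref{vanishing}, $f$ is determined by the coefficients of $z^{-3},z^{-5},\dots$ in the functions $(f,\beta_i)$. These coefficients can be prescribed arbitrarily, by means of the Laurent coefficients at $\tilde p=p_i$ of the contraction of $P(\cdot,\tilde p)$ with $\beta_i$ in the second factor.

\begin{prp}\label{loop}
Put $G_{0,1}=y$ and $G_{0,2}=P$. There are unique symmetric $G_{g,n}\in\V^{\otimes n}$, $2g-2+n>0$, with the following property. For all $g,n\ge0$ and all $i$, the expression
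\beq\label{loopeq}
G_{g-1,n+2}(p,p,q_1,\dots,q_n)+\sum_{\substack{g_1+g_2=g\\ A_1\sqcup A_2=\{1,\dots,n\}}}G_{g_1,|A_1|+1}(p,q_{A_1})\otimes G_{g_2,|A_2|+1}(p,q_{A_2}),
\eeq
contracted with $\beta_i\otimes\beta_i$ in the two factors attached to $p$, is holomorphic at $p=p_i$. Here $G_{0,2}(p,p)$ is the value of $P-\eta/(\xi-\tilde\xi)^2$ on the diagonal.
\end{prp}
\begin{prf}
The function $G_{g,n+1}$ enters only through $2(y,\beta_i)(G_{g,n+1},\beta_i)$, and $(y,\beta_i)$ has a simple zero. This gives the uniqueness.

For the existence, apply the local topological recursion \cite{EO,DOSS} to the functions $\xi$ and $(y,\beta_i)/2$, and to the two-point function $\delta_{ij}\,dz\,d\tilde z/(z-\tilde z)^2+b_{ij}\,d\xi\,d\tilde\xi$, whose odd part is \eqref{localP}. Its output is symmetric, satisfies the quadratic loop equations \cite{BEO}, and is a finite sum of products of Taylor coefficients of \eqref{localP}. So it extends uniquely to elements $G_{g,n}\in\V^{\otimes n}$. As a function of $q_1,\dots,q_n$, each polar coefficient of the contraction of \eqref{loopeq} lies in $\V^{\otimes n}$. The loop equations say that its components along the roots $\beta_j$ vanish near the points $p_j$. Hence it is zero.
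\end{prf}

\section{$\W$-constraints}\label{sec3}
Let $\F$ be the Heisenberg vertex algebra of $\hh$. We view its elements as polynomials in $\p^kb$, where $b\in\hh$ and $k\ge0$. The simple Lie algebra of type $\Gamma$ acts on the vertex algebra of the root lattice $Q$, and its invariants form the $\W$-algebra $\W=\W(\Gamma)\subset\F$. We need two known properties (see \cite{FF,FKRW} and \cite[Section 2]{BM}).
\begin{enumerate}[(W1)]
\item The group $W$ fixes $\W$ pointwise. For a subdiagram $\Gamma'$, the algebra $\W$ lies in the tensor product of the $\W$-algebras of the components of $\Gamma'$ and the Heisenberg algebra of the orthogonal complement. In particular, for every root $\beta$ it lies in the vertex subalgebra generated by $\beta^2$ and $\beta^\perp$.
\item There are elements $w_j\in\W$ of conformal weight $d_j$ such that $w_j-I_j$ is a sum of monomials containing derivatives.
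\end{enumerate}

Fix a Coxeter curve. Summing over the set partitions $\pi$ of $\{1,\dots,n\}$, we define
\beq\label{wick}
\langle J(q_1)\cdots J(q_n)\rangle=\sum_\pi\bigotimes_{A\in\pi}\ \sum_{g\ge0}\e^{2g-2+|A|}G_{g,|A|}(q_A).
\eeq
For a monomial $w=\p^{k_1}b_1\cdots\p^{k_m}b_m$ we define $\langle w(p)J(q_1)\cdots J(q_n)\rangle$ as follows. Take \eqref{wick} with $m$ additional points, and replace $P$ by $P-\eta/(\xi-\tilde\xi)^2$ whenever it joins two of them. Then contract with $b_1,\dots,b_m$, apply the $\xi$-derivatives of orders $k_1,\dots,k_m$, and set the additional points equal to $p$. Several such insertions are defined in the same way. By Wick's theorem, away from the ramification points these insertions obey the operator product expansions of $\F$. Statements about these Laurent series in $\e$ are meant coefficientwise.

For $\nu\in\hh$, let $\gamma_\nu(w)$ be the expectation value of the field of $w$, written in the coordinate $\xi$, in the highest vector of the Fock module of momentum $\nu$. It is a polynomial in $\nu$, and it is $W$-invariant when $w\in\W$.

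\begin{lem}\label{regular}
For $w\in\W$, the function $\langle w(p)J(q_1)\cdots J(q_n)\rangle$ is rational in $\zeta(p)$, with poles only at $\infty,\zeta(q_1),\dots,\zeta(q_n)$. Its value at $\zeta=0$ is $\gamma_\nu(w)\langle J(q_1)\cdots J(q_n)\rangle$, where
\beq\label{weight}
\nu=a/\e+\rho(\Gamma').
\eeq
\end{lem}
\begin{prf}
The function is $W$-invariant in $p$, hence rational in $\zeta$.

Consider first a branch point $\zeta_i$. An insertion of $b\perp\beta_i$ is a holomorphic function of $\xi$ near $\xi(p_i)$, by the definitions of $y$, $P$ and $\V$. The same holds for an insertion of $\beta_i^2$, by Proposition~\ref{loop}. Now insert several of these generators at points $\xi_1,\dots,\xi_m$ of a small disc around $\xi(p_i)$. After multiplication by a power of $\prod_{r<s}(\xi_r-\xi_s)$, the result is holomorphic on the polydisc outside a subset of codimension two, and therefore everywhere. By (W1) the insertion of $w$ is a linear combination of iterated Laurent coefficients of such functions along the diagonals. So it has no pole at $\zeta_i$.

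At $p_0$ the derivatives of $y$ vanish, and so do all the other $G_{g,n}$ and their derivatives, as long as we stay away from the poles of $P$. Near $(p_0,p_0)$ the function $P$ is, up to terms vanishing at $p_0$, the two-point function of the Fock module twisted by the Coxeter element of $\Gamma'$. This function depends only on $\xi-\tilde\xi$. Hence the value at $\zeta=0$ is finite and factorizes as stated, the factor being the expectation value of $w$ in the highest vector of this twisted module with momentum $a/\e$.

By (W1) it remains to check that, for a connected diagram, the vacuum of the Coxeter-twisted Fock module gives the expectation values $\gamma_{\rho/h}$ on the $\W$-algebra. This is the equivalence of the principal and the homogeneous realization of the basic representation \cite{KKLW,KP}. Namely, the twisted Fock module is an irreducible module over the lattice vertex algebra, twisted by a lift of the Coxeter element. This lift is conjugate to $\exp(2\pi i\rho/h)$ in the adjoint group \cite{Kos}, which fixes $\W$ pointwise. So as a $\W$-module it is the sum of the Fock modules with momenta in a coset $\rho/h+\varpi+Q$, where $\varpi$ is a weight. The point $\rho/h$ is interior to the fundamental alcove and is fixed by its symmetries. Hence this coset has a unique shortest vector, which is $W$-conjugate to $\rho/h$. Comparing the vectors of lowest conformal weight finishes the proof.
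\end{prf}

For positive integers $\mu_1,\dots,\mu_n$, let $G_{g,n}^{\mu}\in\hh_{\mu_1}\otimes\dots\otimes\hh_{\mu_n}$ be the coefficient of $e^{-\mu_1\xi_1-\dots-\mu_n\xi_n}$ in the expansion of $G_{g,n}$ at $p_\infty$. The singular part of $P$ does not contribute to these coefficients. Indeed, it equals $h\sum_{\mu\ge1}\mu\,e^{-\mu(\xi-\tilde\xi)}\eta_\mu$, where $\eta_\mu$ is the component of $\eta$ in $\hh_\mu\otimes\hh_{-\mu}$.

\begin{prp}\label{universal}
There are tensor-valued polynomials $L^\mu$ on $\hh$, depending only on $\Gamma$ and $\ee$, such that for every Coxeter curve
\beq\label{poly}
\sum_{g\ge0}\e^{2g-2+n}\,G^\mu_{g,n}=\e^{|\mu|}\,L^\mu\bigl(a/\e+\rho(\Gamma')\bigr).
\eeq
\end{prp}
\begin{prf}
Introduce variables $T_\mu\in\hh_{-\mu}$ of degree $\mu\ge1$, and put
\begin{align*}
Z&=\exp\Bigl(\sum_{g\ge0,\,n\ge1}\frac{\e^{2g-2+n}}{n!}\sum_{\mu}\bigl(G^\mu_{g,n},T_{\mu_1}\otimes\dots\otimes T_{\mu_n}\bigr)\Bigr),\\
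J(\xi)&=\frac{\ee\,e^\xi}{\e}+\bar J(\xi),\qquad \bar J(\xi)=\sum_{\mu\ge1}\Bigl(e^{-\mu\xi}\frac{\p}{\p T_\mu}+h\mu\,e^{\mu\xi}\,T_\mu\Bigr).
\end{align*}
Let $w(\xi)$ be the operator built from $J(\xi)$ by the same subtraction of $\eta/(\xi-\tilde\xi)^2$ as above. By Wick's theorem, a Taylor coefficient of $w(\xi)Z$ in $T$ is obtained from $\langle w(p)J(q_1)\cdots J(q_n)\rangle$ by extracting the coefficient of $\prod_re^{-\mu_r\xi(q_r)}$ at $q_r=p_\infty$, and then expanding at $p=p_\infty$. For $w\in\W$, Lemma~\ref{regular} shows that the result is a polynomial in $\zeta$ with a known constant term. So, with $\nu$ as in \eqref{weight}, we obtain the constraints
\beq\label{Wcon}
[\zeta^{-k}]\,w_j(\xi)Z=\delta_{k,0}\,\gamma_\nu(w_j)\,Z,\qquad k\ge0,\quad j=1,\dots,\ell.
\eeq

Write $w_j(\xi)=\sum_{m=0}^{d_j}(e^\xi/\e)^mA_{j,m}(\xi)$, where $A_{j,m}$ is a normally ordered differential polynomial in $\bar J$ with constant coefficients. The coefficient $A_{j,m}^{(r)}$ of $e^{-r\xi}$ in $A_{j,m}$ lowers the degree by $r$. By (W2), $A_{j,d_j}$ is a constant and $A_{j,d_j-1}=(\nabla I_j(\ee),\bar J)+{\rm const}$. Hence \eqref{Wcon} reads
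\beq\label{recursion}
\Bigl(\nabla I_j(\ee),\frac{\p Z}{\p T_{kh+d_j-1}}\Bigr)=\e^{d_j-1}\delta_{k,0}\gamma_\nu(w_j)Z-\sum_{m=0}^{d_j-2}\e^{d_j-1-m}A_{j,m}^{(kh+m)}Z .
\eeq
The vectors $\nabla I_j(\ee)\in\hh_{1-d_j}$ form a basis of $\hh$, and $0<d_j-1<h$. So the left-hand sides give all the first derivatives of $Z$. Let $Z_N$ be the part of $Z$ of degree $N$, so that $Z_0=1$. Equation \eqref{recursion} expresses the derivatives of $Z_N$ through the $\e^iZ_{N-i}$ with $i\ge1$, by operators that are polynomial in $\nu$ and otherwise free of $\e$. By induction, $Z_N$ equals $\e^N$ times a universal polynomial in $\nu$ and $T$. The same then holds for the part of $\log Z$ of degree $N$, which is \eqref{poly}.
\end{prf}

\section{Proof of Theorem~\ref{main1}}\label{sec4}
We construct a Coxeter curve of rank one and show that its correlation functions are Hodge integrals.

Let $c'$ be a Coxeter element of $\Gamma_\alpha$ and $s_\alpha$ the reflection in $\alpha$. Then $c=s_\alpha c'$ is a Coxeter element of $\Gamma$. Let $\Sigma$ be the $W$-cover with monodromies $c'$ and $s_\alpha$ around $\zeta=0$ and $\zeta=1$. We choose $p_0,p_1,p_\infty$ on one component $\Sigma^\circ$, with stabilizers generated by $c',s_\alpha,c$, and we take $\xi(p_1)=0$.

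Let $\theta$ be the equivariant function with poles only over $\zeta=1$ and with $\theta=\alpha/z+O(1)$ at $p_1$. Then $\theta',\theta'',\dots$ form a basis of $\V$. Let $y$ be an equivariant function with simple poles over $\infty$ and no other poles. The function $y'-y$ is holomorphic over $0$ and $\infty$, and has at most a simple pole along $\alpha$ at $p_1$. So it is a multiple of $\theta$. It is not zero, since otherwise $y=\ee\,e^\xi$ on $\Sigma^\circ$, whereas $y(p_1)$ is orthogonal to $\alpha$. We normalize $y$ by
\beq\label{ytheta}
y'-y=\theta .
\eeq
Then $(y,\alpha)/2=z+O(z^3)$, and $(\Sigma,y)$ is a Coxeter curve with $\Gamma'=\Gamma_\alpha$. We denote its vector $a$ by $a_0$. The rational function $(\theta,\theta)$ vanishes at $\infty$, so its pole at $\zeta=1$ gives $(\theta,\theta)=h/(\zeta-1)$. Therefore
\beq\label{a0}
\theta(p_0)=-ha_0,\qquad a_0\in\CC\,\omega,\qquad (a_0,a_0)=-1/h .
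\eeq
We also have
\beq\label{shiftP}
(\p_\xi+\p_{\tilde\xi})P=-\theta'\otimes\theta'.
\eeq
Indeed, the left-hand side has no poles on $\zeta=\tilde\zeta$. In each variable it lies in $\V$ and has a pole of order at most $3$ at $p_1$, so it is a multiple of $\theta'\otimes\theta'$. The operator $\p_\xi+\p_{\tilde\xi}$ maps the singular term of \eqref{localP}, divided by $d\xi\,d\tilde\xi$, to $-z^{-3}\tilde z^{-3}$. This fixes the multiple.

Write the zeros of \eqref{ratio} as $e^{2\pi ia_j/h}$ and its poles as $e^{2\pi ib_j/h}$, with $0\le a_j,b_j<h$ and $j=1,\dots,n$. Both sets are closed under inversion, no $a_j$ is zero, and exactly one $b_j$ is zero. Hence $\sum a_j=nh/2$ and $\sum b_j=(n-1)h/2$.

\begin{lem}\label{hyper}
The function $\theta$ satisfies the hypergeometric equation
\beq\label{ode}
\zeta\prod_{j=1}^n(\p_\xi+a_j)\,\theta=\prod_{j=1}^n(\p_\xi-b_j)\,\theta .
\eeq
In its expansion $\theta=\sum_{\mu\ge1}\theta_\mu e^{-\mu\xi}$ at $p_\infty$, we have $\theta_\mu\ne0$ for all $\mu\in E_{\Gamma,\alpha}$.
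\end{lem}
\begin{prf}
Let $U$ be the span of the orbit of $\alpha$ under the group generated by $s_\alpha$ and $c'$. A submodule of $U$ either contains $\alpha$ or is orthogonal to $U$, so $U$ is irreducible. On $U^\perp$ we have $c=c'$. On $U$ the difference $c-c'$ has rank one, so by irreducibility $c$ and $c'$ have no common eigenvalue there \cite{BH}. Thus $\dim U=n$, and their eigenvalues on $U$ are the zeros and the poles of \eqref{ratio}.

On $\Sigma^\circ$ the projection of $\theta$ to $U^\perp$ is holomorphic and vanishes at $p_\infty$, so it is zero. Hence the values of $\theta$ span $U$, and the Wronskian $\det(\theta,\theta',\dots,\theta^{(n-1)})$ is nonzero. Its square is rational in $\zeta$. Using eigenbases of the local monodromies, we see that the orders of the Wronskian at $\zeta=\infty,0,1$ are at least
\[
\sum_j a_j/h=n/2,\qquad \sum_j b_j/h=(n-1)/2,\qquad 1/2-n .
\]
These numbers add up to zero. So they are the exact orders, and the Wronskian has no other zeros. It follows that the components of $\theta$ have the distinct leading exponents $-a_j$ at $\infty$ and $b_j$ at $0$. By Cramer's rule, the coefficients of the monic equation of order $n$ in $\p_\xi$ satisfied by $\theta$ have at most a simple pole at $\zeta=1$ and no other poles on $\mathbb P^1$. This gives \eqref{ode}.

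Finally, $\theta_{a_j}\ne0$, and \eqref{ode} gives $\theta_{\mu+h}\prod_j(\mu+h-a_j)=\theta_\mu\prod_j(\mu+b_j)$.
\end{prf}

Define the formal Laplace transform of odd Laurent series in $z$ by
\[
\LL(z^{2k-1})=(2k-1)!!\,\psi^k,\qquad k\in\ZZ,
\]
where $(-1)!!=1$, $(-3)!!=-1$, and so on. Put $u=1/\psi$. The map $u^{-1/2}\LL$ turns $\p_\xi$ into multiplication by $u$, and multiplication by $\zeta$ into the shift $u\mapsto u-h$. Let
\[
r(\psi)=\LL\bigl((\theta,\alpha)/2\bigr)=1+O(\psi).
\]
By \eqref{ode}, the series $u^{-1/2}r(1/u)$ satisfies a first order difference equation, which determines it. Up to a constant factor, the solution is the Stirling series of
\[
\prod_{j=1}^n\frac{\Gamma\bigl((u+a_j)/h\bigr)}{\Gamma\bigl(1+(u-b_j)/h\bigr)} .
\]
The Bernoulli polynomials satisfy $\sum_{i=1}^dB_{k+1}(i/d)=d^{-k}B_{k+1}$ for $k\ge1$. Together with \eqref{ratio} this gives
\beq\label{rmatrix}
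\log r(\psi)=\sum_{k\ {\rm odd}}\frac{B_{k+1}}{k(k+1)}\sum_dm_d\Bigl(\frac{h\psi}d\Bigr)^k .
\eeq

\begin{prp}\label{hodge}
Let $\HH_g$ be the potentials of $\Omega_{\Gamma,\alpha}$. For $2g-2+n>0$,
\beq\label{GH}
G_{g,n}=\sum_{k_1,\dots,k_n\ge0}\frac{\p^n\HH_g}{\p t_{k_1}\cdots\p t_{k_n}}\bigl(t(1,0)\bigr)\ (-\p_\xi)^{k_1}\theta'\otimes\dots\otimes(-\p_\xi)^{k_n}\theta'.
\eeq
\end{prp}
\begin{prf}
By \cite{Ey,DOSS}, the output of the topological recursion is a sum over stable graphs of integrals of $\psi$-classes. In our normalization the weights are the following.
\begin{itemize}
\item An edge carries $(\LL\otimes\LL)(b_{11})$.
\item Each of arbitrarily many unlabelled leaves carries $\psi\bigl(1-\LL((y',\alpha)/2)\bigr)$.
\item A labelled leaf carries $\sum_k\Xi_k\psi^k$, where $\Xi_k\in\V$ has the same terms of order $\le-3$ as $(-\p_\xi)^k(\alpha/z)'$.
\end{itemize}
We compute the first weight from \eqref{shiftP}, the second from \eqref{ytheta}, and the third by comparing principal parts and using $r(\psi)r(-\psi)=1$. The results are
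\beq\label{weights}
\frac{1-r(\psi)r(\tilde\psi)}{\psi+\tilde\psi},\qquad
\psi\bigl(1-r(\psi)\bigr)-r(\psi)\frac{\psi^2}{1-\psi},\qquad
r(\psi)\sum_{k\ge0}\psi^k(-\p_\xi)^k\theta'.
\eeq

On the other hand, Mumford's formula \cite{Mum} writes $\prod_j\C(z_j)$ as a sum over stable graphs with the leg weight
\[
\bar r(\psi)=\exp\Bigl(-\sum_j\sum_{k\ {\rm odd}}\frac{B_{k+1}}{k(k+1)}(z_j\psi)^k\Bigr),
\]
the edge weight $(1-\bar r(\psi)\bar r(\tilde\psi))/(\psi+\tilde\psi)$, and unlabelled leaves $\psi(1-\bar r(\psi))$. For $\Omega_{\Gamma,\alpha}$ we have $\bar r=r$ by \eqref{rmatrix}. Since $\sum_it_i(1,0)\psi^i=-\psi^2/(1-\psi)$, the right-hand side of \eqref{GH} is also the graph sum with the weights \eqref{weights}.
\end{prf}

\begin{prfn}{Theorem~\ref{main1}}
Expanding \eqref{GH} at $p_\infty$ we find
\[
G^\mu_{g,n}=(-1)^n\mu_1\cdots\mu_n\,C_g(\mu_1,\dots,\mu_n)\ \theta_{\mu_1}\otimes\dots\otimes\theta_{\mu_n}.
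\]
The right-hand side of \eqref{poly} contains no power of $\e$ higher than $\e^{|\mu|}$. Hence $G^\mu_{g,n}=0$ when $2g-2+n>|\mu|$. If all $\mu_i$ lie in $E_{\Gamma,\alpha}$, then Lemma~\ref{hyper} gives $C_g(\mu_1,\dots,\mu_n)=0$.
\end{prfn}

\section{Proof of Theorem~\ref{main2}}\label{sec5}
The constraints \eqref{Wcon} do not involve the constant term of the potential, so they do not give $R_g$ directly. We obtain it by comparing the curve of Section~\ref{sec4} with a family of Coxeter curves of rank $\ell$.

Keep the vector $\ee$ of Section~\ref{sec4}, and rescale $I_\ell$ so that $I_\ell(\ee)=1$. For $a\in\hh$ let $\Sigma_a$ be the curve
\beq\label{family}
I_j(y)=I_j(ha)+\delta_{j,\ell}\,\zeta,\qquad j=1,\dots,\ell,
\eeq
completed over $\zeta=\infty$. Let $p_0$ be the point $y=ha$, and $p_\infty$ the end where $y\sim\ee\,e^\xi$. The discriminant $\delta(y)=\prod_{\beta\in\Delta}(\beta,y)$ is a reduced polynomial in $I_1,\dots,I_\ell$. As $\delta(\ee)\ne0$, it has degree $\ell$ in $I_\ell$, with a constant leading coefficient. So for generic $a$ it has $\ell$ simple nonzero roots $\zeta_i$ on \eqref{family}, and $\Sigma_a$ is a Coxeter curve of rank $\ell$ with $\Gamma'=\emptyset$. In this section $G_{g,n}$ refers to $\Sigma_a$.

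For $b\in\hh$, let $\p_b$ be the derivative with respect to $a$ in the direction $b$, at fixed $\zeta$. If $f$ is equivariant and $f\,d\xi$ is exact and holomorphic over $0$ and $\infty$, we put
\beq\label{defD}
D_bf=-\int_{p_0}^{\infty}(f,b)\,d\xi .
\eeq
This is the product of $b$ with the value at $p_0$ of the equivariant primitive of $f\,d\xi$. The next lemma is the variational formula of \cite{EO}, adapted to our setting.

\begin{lem}\label{variation}
We have $\p_bG_{g,n}=D_bG_{g,n+1}$, where $D_b$ acts on the last variable.
\end{lem}
\begin{prf}
Both $\p_by\,d\xi$ and $D_bP\,d\xi$ are equivariant differentials with at most simple poles over $0$ and $\infty$, and no other poles. Their residues at $p_\infty$ are fixed by $c$, hence zero. Their residues at $p_0$ both equal $b$. So they coincide, which is the case $(g,n)=(0,1)$.

We proceed by induction on $2g+n$. The difference $f=\p_bG_{g,n+1}-D_bG_{g,n+2}$ lies in $\V$ as a function of its first variable. Apply $\p_b$ to \eqref{loopeq}, apply $D_b$ to the same expression with one more point, and subtract. By the induction hypothesis only the term $2(y,\beta_i)(f,\beta_i)$ survives in the contraction. So this term is holomorphic at each $p_i$, and $f=0$.
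\end{prf}

For $2g-2+n>0$ define symmetric tensor fields on the set of generic $a$ by
\[
\Psi_{g,n}(b_1,\dots,b_n)=D_{b_1}\cdots D_{b_n}G_{g,n}=D_{b_1}f,\qquad f=\p_{b_2}\cdots\p_{b_n}G_{g,1}\in\V .
\]
By Lemma~\ref{variation}, the derivative of $\Psi_{g,n}$ is $\Psi_{g,n+1}$. Rescaling $y$ shows that $\Psi_{g,n}$ is homogeneous in $a$ of degree $2-2g-n$.

\begin{lem}\label{extension}
The function $f$ is a polynomial in $(y,a)$ divided by a power of $\delta(y)$. If $a^*\in\hh$ and $b_1$ is fixed by the stabilizer of $a^*$, then $D_{b_1}f$ extends holomorphically to $a=a^*$. Its value there is the integral \eqref{defD} of $f|_{a=a^*}$, along any path that starts at $p_0$ and then avoids the mirrors.
\end{lem}
\begin{prf}
By Proposition~\ref{universal}, the coefficients of the expansions of $y$ and $f$ at $p_\infty$ are polynomial in $a$. For large $M$, the functions $\delta(y)^M(f,\nabla I_j(y))$ are polynomials in $\zeta$ of bounded degree. Their coefficients can be read off at $p_\infty$, so they are polynomial in $a$. Inverting the matrix of the gradients $\nabla I_j(y)$ proves the first claim.

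Choose $\varepsilon>0$ so small that $\Sigma_{a^*}$ has no branch point with $0<|\zeta|\le\varepsilon$. For generic $a$ close to $a^*$, consider the part of $\Sigma_a$ over $|\zeta|\le\varepsilon$ which is close to $y=ha^*$. Its sheets are permuted by the stabilizer of $a^*$, and the roots $\beta_i$ occurring there are orthogonal to $b_1$. Hence $(f,b_1)$ is a holomorphic function of $\zeta$ on this disc, and it vanishes at $\zeta=0$. By the first claim, its values on the circle $|\zeta|=\varepsilon$ are holomorphic in $a$ near $a^*$. By Cauchy's formula the same holds inside the disc. The rest of the integral \eqref{defD} converges uniformly in $a$, and its integrand is holomorphic by the first claim.
\end{prf}

Put
\[
\varphi_0(u)=-\frac{u^2}2\log u,\qquad\varphi_1(u)=\frac1{12}\log u,\qquad\varphi_g(u)=-\frac{B_{2g}}{2g(2g-2)}\,u^{2-2g}\quad(g\ge2).
\]

\begin{prp}\label{generic}
For $2g-2+n>0$ we have $\displaystyle\Psi_{g,n}=\sum_{\beta>0}\varphi_g^{(n)}\bigl((\beta,a)\bigr)\,\beta^{\otimes n}$.
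\end{prp}
\begin{prf}
\textbf{Step I.} Let $\Gamma=A_1$. Then $\Sigma_{a_0}$ is the curve of Section~\ref{sec4}, the Hodge class is $\Omega^A_{-2}$, and $(\alpha,a_0)^2=-1$. By \eqref{a0} we have
\beq\label{Dtheta}
D_{a_0}\bigl((-\p_\xi)^k\theta'\bigr)=\delta_{k,0}.
\eeq
So Proposition~\ref{hodge} gives $\Psi_{g,n}(a_0,\dots,a_0)=\p_x^n\widetilde\HH_g(1,0)$ at $a=a_0$. For $s=0$ we have $\p_x^2\widetilde\HH_0=\log x$ and $\widetilde\HH_1=\frac{\sigma_1-1}{24}\log x$ with $\sigma_1=3$. Both sides of \eqref{RA} are rational in $q$, so we may put $q=-2$ there and get $R_g=(-1)^gB_{2g}/(2g(2g-2))$. Thus $\p_x^n\widetilde\HH_g(x,0)=\p_x^n\varphi_g(ix)$. By homogeneity the proposition holds for $A_1$.

\textbf{Step II.} Let $\ell\ge2$. By Lemma~\ref{extension}, $\Psi_{g,n}$ is holomorphic outside the mirrors. Near a point $a^*$ that lies on the mirror of $\beta$ and on no other mirror,
\[
\Psi_{g,n}=\phi\,\beta^{\otimes n}+\text{holomorphic},\qquad \phi=\Psi_{g,n}(\beta/2,\dots,\beta/2).
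\]
For $b\perp\beta$ the derivative $\p_b\phi=\Psi_{g,n+1}(b,\beta/2,\dots,\beta/2)$ is holomorphic as well. So the coefficients of the negative powers of $u=(\beta,a)$ in the Laurent expansion of $\phi$ are constant along the mirror. By homogeneity, $\phi=Ku^{2-2g-n}+\text{holomorphic}$ for a constant $K$.

\textbf{Step III.} We show that $K$ is the same as for $A_1$. Take $a^*$ generic on the mirror, put $a=a^*+u\beta/2$, and let $u\to0$. Since $(I_1,\dots,I_{\ell-1})$ takes a generic value at $ha^*$, the curves $\Sigma_a$ stay smooth and their branch points stay distinct. The bidifferential \eqref{defP} stays holomorphic in $u$. The only degeneration is that $p_0$ approaches a ramification point $p_1$ with $\beta_1=\beta$.

Near $p_1$ use the coordinate $\tau=(y,\beta)/(hu)$, so that $\tau(p_0)=1$. As $u\to0$,
\[
\frac{(y,\beta)}{2u}\,d\xi\longrightarrow\frac\tau2\,d\log(\tau^2-1),
\]
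and \eqref{localP} with $i=j=1$ tends to the odd part of $d\tau\,d\tilde\tau/(\tau-\tilde\tau)^2$. These limits are the data of the $A_1$ curve with $u=1$. Likewise, the $\beta$-component of $D_{\beta/2}P\,d\xi$ tends to the corresponding $A_1$ differential. All the data at the other points $p_i$, and the mixed terms of \eqref{localP}, stay bounded, and the zeros of $(y,\beta_i)$ stay simple.

The topological recursion writes $\phi$ as a finite sum of $(2g-2+n)$-fold residues, with one division by $(y,\beta_i)\,d\xi$ for each residue at $p_i$. So a residue at $p_1$ contributes a factor $u^{-1}$, and any other residue a bounded factor. Hence only the terms with all residues at $p_1$ contribute to $K=\lim u^{2g-2+n}\phi$, and $K$ has its $A_1$ value.

\textbf{Step IV.} The difference of the two sides of the asserted identity is now holomorphic outside a subset of codimension two, so it is entire. It is homogeneous of negative degree, so it is zero.
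\end{prf}

\begin{prfn}{Theorem~\ref{main2}}
Write $\rho=\rho(\Gamma_\alpha)$, and let $\widehat G_{g,1}$ be the one-point functions of the curve $\Sigma$ of Section~\ref{sec4}. On $\Sigma$, the invariant $I_j(y)$ is a polynomial in $\zeta$ of degree at most $d_j/h$. Hence $(y,\zeta)$ satisfies \eqref{family} with $a=a_0$. Apply \eqref{poly} with $n=1$ both to $\Sigma$ and to $\Sigma_a$, and substitute $a=a_0+\e\rho$ in the second identity, which is polynomial in $a$. For $g\ge2$ the coefficient of $\e^{2g-1}$ gives
\beq\label{compare}
\widehat G_{g,1}=\sum_{2k+m=2g}\frac1{m!}\,\p_\rho^{\,m}G_{k,1}\big|_{a=a_0}.
\eeq
This holds near $p_\infty$, and hence everywhere on $\Sigma^\circ$ by the first claim of Lemma~\ref{extension}.

Now apply $D_{a_0}$ to \eqref{compare}. The identity \eqref{Dtheta} holds for every $\Gamma$, so by \eqref{GH} the left-hand side gives $\p_x\widetilde\HH_g(1,0)=(2-2g)R_g$. On the right we use Lemma~\ref{extension} with $a^*=b_1=a_0$, and then Proposition~\ref{generic}. The roots orthogonal to $a_0$ drop out, and we get
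\[
(2-2g)R_g=\sum_{(\beta,\omega)>0}\ \sum_{2k+m=2g}\frac{(\beta,\rho)^m}{m!}\,(\beta,a_0)\,\varphi_k^{(m+1)}\bigl((\beta,a_0)\bigr).
\]
For $2k+m=2g\ge4$ one has
\[
\varphi_k^{(m)}(u)=-(2g-3)!\,\frac{(2k-1)B_{2k}}{(2k)!}\,u^{2-2g}=(2g-3)!\,u^{2-2g}\,[z^{2k-2}]\frac1{4\sinh^2(z/2)}.
\]
By \eqref{a0}, $(\beta,a_0)^2=-(\beta,\omega)^2/(h(\omega,\omega))$. Formula \eqref{rootsum} follows.
\end{prfn}

\section{Proofs of Corollary~\ref{families} and Theorem~\ref{main3}}\label{sec6}

\begin{prfn}{Corollary~\ref{families}}
For both families the numbers \eqref{defC} and \eqref{defR} are rational functions of $q$. So it is enough to prove each identity for infinitely many $q$.

For the first node of $A_{h-1}$, the function \eqref{ratio} is $(t^h-1)/((t-1)(t^{h-1}-1))$. Hence $\Omega_{\Gamma,\alpha}=\Omega^A_{-h}$, and $E_{\Gamma,\alpha}$ contains $1,\dots,h-1$. Letting $h$ grow proves (i).

For the first node of $D_{b+2}$ we have $h=2b+2$ and $(\omega,\omega)=1$, and \eqref{ratio} is
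\[
\frac{t^{b+1}+1}{(t-1)(t^b+1)}=\frac{(t^{2b+2}-1)(t^b-1)}{(t^{b+1}-1)(t^{2b}-1)(t-1)} .
\]
Hence $\Omega_{\Gamma,\alpha}=\Omega^D_q$ with $q=1+1/b$, and $E_{\Gamma,\alpha}$ is the set of odd integers. The roots in \eqref{rootsum} have $(\beta,\omega)=1$ and $(\beta,\rho(\Gamma_\alpha))=\pm j/(2b)$, $j=0,\dots,b$. Moreover
\[
\sum_{j=0}^b\frac{2\cosh(jz/2b)}{4\sinh^2(z/2)}=\frac{\coth(z/4b)}{4\sinh(z/2)}+\frac1{8\sinh^2(z/4)} .
\]
Replacing $z$ by $4z$ turns \eqref{rootsum} into \eqref{RD}.
\end{prfn}

Put $X(v)=e^v-\sum_\mu s_\mu e^{\mu v}$. Under the substitution \eqref{times}, the equation $v=\sum_it_iv^i/i!$ becomes $x=X(v)$. The string and dilaton equations give, for $g\ge2$, the standard formula (cf.\ \cite{IZ,DLYZ1})
\beq\label{jets}
\widetilde\HH_g=\sum_{n\ge0}\frac{(-1)^n}{n!}\sum_{k_1,\dots,k_n\ge2}\frac{X^{(k_1)}(v)\cdots X^{(k_n)}(v)}{X'(v)^{2g-2+n}}\int_{\M_{g,n}}\Omega\,\psi_1^{k_1}\cdots\psi_n^{k_n}.
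\eeq
The right-hand side is homogeneous of degree $2-2g$ if $x$ and $e^v$ have degree $1$ and $s_\mu$ has degree $1-\mu$. This explains the form of \eqref{expansion}.

\medskip
\begin{prfn}{Theorem~\ref{main3}}
We have (c)$\Rightarrow$(a) by Corollary~\ref{families}, and (a)$\Rightarrow$(b) is clear. Assume (b). The class $\Omega^A_q$ has $\sigma_1=-1-q^2/(q+1)$, so we can choose $q\ne-1$ such that $\Omega$ and $\Omega^A_q$ have the same $\sigma_1$. Suppose that they differ, and let $g\ge2$ be minimal such that their parameters $\sigma_{2g-1}$ differ.

In genus $g$ we have $\ch_k(\mathbb E)=0$ for $k>2g-1$, and $\ch_{2g-1}(\mathbb E)$ is a nonzero multiple of $\lambda_g\lambda_{g-1}$, whose square is zero. So in this genus $\Omega-\Omega^A_q$ is a nonzero multiple of $\lambda_g\lambda_{g-1}\Omega$. Let $H$ be the expression \eqref{jets} with $\lambda_g\lambda_{g-1}\Omega$ in place of $\Omega$, and with $X=e^v-s_2e^{2v}$. Both classes have a gap along $\{2\}$, so for some constant $R$
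\beq\label{Hgap}
H=R\,x^{2-2g}+O\bigl(s_2^{2g-2}\bigr).
\eeq

Put $\tau=s_2e^v$, so that $X^{(k)}=e^v(1-2^k\tau)$ for $k\ge0$. For dimension reasons only the terms with $\sum(k_i-1)\le g-2$ contribute to $H$. Hence
\[
H=e^{(2-2g)v}\,\frac{N(\tau)}{(1-2\tau)^{3g-4}},\qquad N\in\CC[\tau],\quad\deg N\le g-2 .
\]
The polynomial $N$ is nonzero, because Faber's intersection number formula \cite{GP,LX} gives
\[
(g-2)!\,N(1/2)=\int_{\M_{g,g-2}}\lambda_g\lambda_{g-1}\,\psi_1^2\cdots\psi_{g-2}^2=\frac{(3g-5)!\,|B_{2g}|}{2^{2g-1}\,3^{g-2}\,(2g)!}.
\]
Condition \eqref{Hgap} now reads
\[
N(\tau)=R\,\Phi(\tau)+O(\tau^{2g-2}),\qquad\Phi(\tau)=\frac{(1-2\tau)^{3g-4}}{(1-\tau)^{2g-2}}=\sum_{m\ge0}\Phi_m\tau^m .
\]
So $R\ne0$, and $\Phi_m=0$ for $g-1\le m\le2g-3$. For $g=2$ this is false, since $\Phi_1=-2$. For $g\ge3$ two consecutive coefficients vanish. The function $(1-\tau)(1-2\tau)\Phi'/\Phi$ is linear in $\tau$, so $(m+1)\Phi_{m+1}$ is a linear combination of $\Phi_m$ and $\Phi_{m-1}$. Then $\Phi$ would be a polynomial, although it has a pole at $\tau=1$. This contradiction shows that $\Omega=\Omega^A_q$.
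\end{prfn}

\begin{emp}\rm
For $\Gamma=E_8$, the set $E_{\Gamma,\alpha}$ consists of the positive integers coprime to $30$, for each of the eight nodes. The classes are $\Omega_{\Gamma,\alpha}=\C(-1)\,\C(2)\,\C(3)\prod_j\C(z_j)$, with the following $z_j$:
\[
\begin{array}{l|l}
\Gamma_\alpha & z_j\\ \hline
A_4\times A_2\times A_1 & -30,\ 5\\
A_4\times A_3 & -10,\ -15,\ 5,\ 15/2\\
A_6\times A_1 & -6,\ -10,\ 5,\ 30/7\\
D_5\times A_2 & -6,\ -15/2,\ 5,\ 15/4\\
E_6\times A_1 & -6,\ -15/2,\ 5/2,\ 15\\
D_7 & -6,\ -10,\ 5/2,\ 30\\
E_7 & -6,\ -10/3,\ 5/3,\ 30\\
A_7 & -6,\ -10,\ -15,\ 15/4,\ 5,\ 30
\end{array}
\]
In genus two only $\sigma_1$ and $\sigma_3$ contribute, so the formula
\[
R_2=-\frac1{1440}+\frac{13\sigma_1}{5760}-\frac{7\sigma_1^2}{5760}+\frac1{17280}\Bigl(\sigma_1^3-\frac{\sigma_3}2\Bigr)
\]
of \cite{LYZZ} holds for every Hodge class. For the class \eqref{cheb} we have $\sigma_1=-21$ and $\sigma_3=-53682$, which gives $R_2=13/30$. The sum \eqref{rootsum} runs over $106$ roots and also gives $13/30$. For the central node of $D_4$, both computations give $R_2=3/320$.
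\end{emp}

\end{document}
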